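# Sharp rates for AdaBoost beyond Gaussian features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chinot, Kuchelmeister, Löffler and van de Geer bounded the error of interpolating AdaBoost under a vanishing fraction of adversarial label flips. We remove their extra logarithmic factors, weaken their moment and anti-concentration assumptions, and prove lower bounds that match up to constants. We then treat random label noise of constant level, where consistency was known only for Gaussian features. For symmetric i.i.d. features, AdaBoost with a vanishing learning rate converges to the population minimizer of the squared hinge loss. This gives benign overfitting for broad classes of signals, and also an explicit counterexample. The main tool is a non-Gaussian version, with sharp leading constant, of an inequality previously derived from Gordon's theorem.

## 1. Setting and previous results

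Let $X\in\mathbb R^p$ have i.i.d. coordinates distributed as a symmetric variable $x$, with $\mathbb Ex^2=1$ and $\mathbb Ex^4\le K$. Independent copies $X_1,\dots,X_n$ form the rows of $\mathbb X=(x_{ij})$. Put
$$L=\log(p/n),\qquad B=(n/L)^{1/3},\qquad \omega=\mathbb P(\|X\|_\infty>B).$$
Constants $c,C,C_0,\dots$ depend only on $K$ and, where they occur, on the fixed model parameters $A,\alpha,B_0,\sigma,\rho$. We assume throughout that $C_0\le L\le n/C_0$, with $C_0$ sufficiently large.

The tail term $\omega$ is usually negligible. By Markov's inequality:

- If $\mathbb E|x|^q\le C$ and $p\le(n/L)^{(q-1)/3}$, then $\omega\le C(L/n)^{1/3}$. Thus finitely many moments suffice in polynomial dimension.
- Under the assumption of [1], namely $\|x\|_{L_q}\le Cq^\zeta$ for $q\le\log p$, we have $\omega\le p^{-3}$ once $n\ge C\log^{3\zeta+1}p$.

Expansion of the fourth power, the Paley–Zygmund inequality and symmetry give
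$$\mathbb E\langle X,w\rangle^4\le3K\|w\|_2^4,\qquad \mathbb P(\langle X,w\rangle\ge\|w\|_2/2)\ge c.\tag{1}$$

For labels $y_i\in\{\pm1\}$, the maximal margin is $\gamma=\max_{\beta\ne0}\min_i y_i\langle X_i,\beta\rangle/\|\beta\|_1$. When $\gamma>0$,
$$1/\gamma=\min\{\|\beta\|_1: y_i\langle X_i,\beta\rangle\ge1\text{ for all }i\}.$$
For $0\le\eta\le1/2$, an **$\eta$-maximizer** is a vector whose margin is at least $(1-\eta)\gamma$. We scale it so that $\min_i y_i\langle X_i,\beta\rangle=1$. With $\operatorname{sgn}0=1$, the prediction error is
$$d(\beta,\beta^*)=\mathbb P_X(\operatorname{sgn}\langle X,\beta\rangle\ne\operatorname{sgn}\langle X,\beta^*\rangle).$$

**AdaBoost**, in the form used in [1], rescales $\mathbb X$ so that $\max|x_{ij}|=1$ and starts from $\beta=0$. Round $t$ forms probability weights $w_i\propto e^{-y_i\langle X_i,\beta\rangle}$. It selects the $j$ for which $\alpha_t=\sum_iw_iy_ix_{ij}$ has largest modulus, and adds $\lambda\alpha_te_j$ to $\beta$.

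For $\lambda\le1/4$, the output after $T\ge\max x_{ij}^2\cdot\log n/(\lambda\gamma)^2$ rounds is a $2\lambda$-maximizer. We recall the argument of [10]. In rescaled units $|\alpha_t|\ge\gamma$, and each round multiplies the exponential loss by at most $1-\lambda(1-\lambda)\alpha_t^2$. Put $V=\lambda\sum|\alpha_t|\ge\max(\|\beta\|_1,\lambda\gamma T)$. Then
$$\min_i y_i\langle X_i,\beta\rangle\ge(1-\lambda)\gamma V-\log n\ge(1-2\lambda)\gamma V.$$
All our upper bounds for maximizers therefore apply to AdaBoost.

### Best previous results

Let $\|\beta^*\|_2=1$ and $\|\beta^*\|_1\le\sqrt s$, and suppose that $k$ of the labels $\operatorname{sgn}\langle X_i,\beta^*\rangle$ are flipped.

- **Adversarial noise.** Chinot et al. [1] assume $\log p$ moments and anti-concentration in every direction. They obtain error $((s+k)\log^Cp/n)^{1/3}$ for Gaussian and Student features, and state the exponent $2/25$ for uniform and Laplace features. Rademacher features and non-vanishing noise are left open.
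- **General margin bounds.** Distribution-free bounds, the sharpest being [4], can be combined with the margin estimate of [1]. This already gives the exponent in Theorem 1 below, but loses a factor $\max x_{ij}^2$ and a further logarithm.
- **Gaussian features.** For sufficiently sparse $\beta^*$, Stojanovic, Donhauser and Yang [2] show that the exact maximizer has error of order $L^{-1/2}$ under constant random noise. Without noise they obtain order $(\|\beta^*\|_1^2/(n\sqrt{\log p}))^{1/3}$, for supports of size below $n^{2/3}$. They name Gaussianity as a major limitation.
- **Lower bounds.** Chen, Mazumdar and Yuan [3] prove a lower bound of order $(s/(n\sqrt{\log n}))^{1/3}$ for uniform Euclidean recovery. This leaves a logarithmic gap.
- **Regression.** Benign overfitting of the minimum $\ell_1$-norm interpolator is known for Gaussian features [6]. The non-Gaussian results [7, 8, 9] concern $\ell_q$ with $q>1$, and [8] gives a counterexample for $\ell_1$ in exponential dimension.

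## 2. New results

**Theorem 1 (adversarial noise).** Let $\|\beta^*\|_2=1$ and $\|\beta^*\|_1\le\sqrt s$. Suppose that for some $\alpha\in(0,1]$ and $a_0\ge0$,
$$\mathbb P(|\langle X,\beta^*\rangle|\le t)\le At^\alpha+a_0\qquad\text{for all }t>0.\tag{2}$$
Write $g_i=\langle X_i,\beta^*\rangle$. With probability at least $1-1/n$, the following holds for all $O\subset[n]$ simultaneously. Let $y_i=\operatorname{sgn}g_i$ for $i\notin O$ and $y_i=-\operatorname{sgn}g_i$ for $i\in O$. With $\max\emptyset=0$, set
$$\Delta=\frac1n\Big(sL+\sum_{i\in O}g_i^2+L\max_{i\in O}g_i^2\Big),\qquad \delta=\Delta^{\frac{\alpha}{2+\alpha}}+\frac{|O|}n+a_0.$$
Then $\gamma\ge c\sqrt{L/(n\delta)}$, and every $\frac12$-maximizer $\beta$ satisfies
$$d(\beta,\beta^*)\le C\delta\Big(1+\frac{\log_+(1/\delta)}L\Big)+C\omega.$$

Condition (2) concerns only the direction $\beta^*$, and no small-deviation lower bound is needed. Since $\delta\ge n^{-1/3}$, the bracket is bounded whenever $p\ge n^{1+c}$. In that range, and with $\omega$ negligible, the theorem gives the following.

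- If $x$ has a bounded density, so do all unit projections of $X$, with the bound multiplied by $\sqrt2$ [11]. Hence (2) holds with $\alpha=1$ and $a_0=0$, and the noiseless error is at most $C(s\log p/n)^{1/3}$.
- If $x$ is also sub-Gaussian and $|O|\le\varepsilon n$, a Chernoff bound and a union bound over $O$ give, with high probability,
$$d(\beta,\beta^*)\le C\Big(\frac{(s+\log n)\log p}{n}+\varepsilon\log\frac e\varepsilon\Big)^{1/3}.$$
A small *constant* fraction of adversarial flips is therefore tolerated.
- For arbitrary $x$, the Berry–Esseen theorem gives (2) with $\alpha=1$ and $a_0=C\|\beta^*\|_\infty$. This covers Rademacher features.

**Theorem 2 (sharpness).** Suppose that $t^\alpha/A\le\mathbb P(|x|\le t)\le At^\alpha$ for $0<t\le1$, where $\alpha\in(0,1]$.

(a) Let $4\le s\le n/L$ and $O=\emptyset$. For every estimator there is a unit vector $\beta^*$ with $\|\beta^*\|_1\le\sqrt s$ for which the error is at least $c(sL/n)^{\alpha/(2+\alpha)}$ with probability at least $1/2$.

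(b) Let $|x|\le B_0$, $\beta^*=e_1$, $p\ge n^2$ and $C_0L\le k\le cn$. With probability at least $1-C/n$, there are $k$ flips after which some $\frac12$-maximizer has error at least $c(k/n)^{\alpha/(2+\alpha)}$.

Both parts match Theorem 1 up to constants when $p\ge n^{1+c}$ and $\omega$ is negligible. For Gaussian, uniform and Laplace features, for example, the noiseless minimax rate is then exactly of order $(s\log p/n)^{1/3}$, and AdaBoost attains it.

For the next result, let $(X_i,Y_i)$ be i.i.d. copies of $(X,Y)$. Assume that $Y\in\{\pm1\}$ and that $(Y,X_S)$ is independent of $X_{S^c}$ for some $S\subset[p]$. Assume also that the labels are noisy, in the sense that for some $\sigma>0$,
$$G=\{\sigma\le\mathbb P(Y=1\mid X)\le1-\sigma\}\quad\text{satisfies}\quad\mathbb P(G)\ge1-\tfrac1{12K}.\tag{3}$$

**Theorem 3 (constant noise).** The risk $\mathcal H(\beta)=\mathbb E(1-Y\langle X,\beta\rangle)_+^2$ has a unique minimizer $\beta^\circ$. Suppose that $L\le n^{1/40}$, $|S|\le n/L^7$ and $\varepsilon+\omega\le c$, and fix $\eta\in[0,1/2]$.

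With probability at least $1-C/\sqrt n$, the following holds for every label vector $y$ that differs from $(Y_i)$ in at most $\varepsilon n$ places. We have $\gamma>0$, and every $\eta$-maximizer satisfies
$$\|\beta-\beta^\circ\|_2^2\le C\kappa,\qquad \kappa=\frac{\log L}{L}+\eta+(\varepsilon+\omega)^{1/3}.$$

**Corollary 4.** In Theorem 3, let $\mathbb P(Y=1\mid X)=\rho(\langle X,\beta^*\rangle)$ for a unit vector $\beta^*$ supported on $S$. Here $\rho:\mathbb R\to(0,1)$ is fixed and nondecreasing, $\rho(-u)=1-\rho(u)$, and $\rho(u)>1/2$ for $u>0$. This includes logistic noise, probit noise and random flips.

(i) If $x$ is Gaussian, or if the nonzero entries of $\beta^*$ have equal modulus, then $\|\beta/\|\beta\|_2-\beta^*\|_2^2\le C\kappa$ on the event of Theorem 3.

(ii) If $\kappa\to0$ and $\|\beta^*\|_\infty\to0$, then $d(\beta,\beta^*)\to0$ in probability. Here exact sparsity may be replaced by $\|\beta^*\|_1^2=o(n/L^7)$.

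(iii) Let $x$ be Rademacher, let $\beta^*\propto(3,1,1,1,1,0,\dots,0)$, and flip each label independently with probability $1/4$. If $\kappa\to0$, then $d(\beta,\beta^*)\to1/16$ in probability.

For the exact maximizer with $\varepsilon=0$ and negligible $\omega$, the rate in (i) is within a factor $\sqrt{\log L}$ of the sharp Gaussian rate of [2]. We do not remove this factor, and for sparse signals with Gaussian features [2] remains more precise. The squared hinge loss also appears in [2] and, for $\ell_2$ margins, in [12]. Part (iii) is in the spirit of the example of Long and Servedio [13].

## 3. A uniform inequality with sharp constant

Write $\|f\|_n$ for the empirical $L_2$ norm. In this section $B$ is a free parameter. The coordinates of $X$ are i.i.d. with a law $\mu$ satisfying $|x|\le B$, $\mathbb Ex^2\le1$ and $\mathbb Ex^4\le K$. The variable $Y$ is real, and $(Y,X_S)$ is independent of $X_{S^c}$.

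**Proposition 5.** Let $0<\theta\le1$. Let $\phi:\mathbb R^2\to[0,1/\theta]$ be measurable and 1-Lipschitz in its second argument, and put $f_\beta=\phi(Y,\langle X,\beta\rangle)$. Let $R^2\le n\le p$ and $\Lambda=\log\frac{30pn}{\theta^{12}R^4}$. Assume that
$$1\le B\le\theta^3R,\qquad |S|\le\theta^5R^2,\qquad \sqrt{n/\Lambda}\le\theta^6R^2.\tag{4}$$
Then with probability at least $1-e^{-\sqrt n}-pe^{-3n/(8B^2)}$,
$$\|f_\beta\|_{L_2}\le\|f_\beta\|_n+(1+C\theta)R\sqrt{2\Lambda/n}\qquad\text{for all }\|\beta\|_1\le R.\tag{5}$$

For Gaussian features, inequalities of this form follow from Gordon's theorem [5]. We instead condition on the bad event, following Marton [14]. We then replace the coordinates one at a time, as in Lindeberg's method, ordered by the size of their coefficients. The next lemma controls one replacement.

**Lemma 6.** Let $\psi:\mathbb R\to[0,b]$ be $a$-Lipschitz, and let $\nu$ be a law with $D=\mathrm{KL}(\nu\|\mu)<\infty$. Then
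$$\mathbb E_\mu\psi^2-\mathbb E_\nu\psi^2\le\big(2a\|\psi\|_{L_2(\mu)}+4\sqrt K a^2\big)\sqrt{2D}+2abBD.$$

*Proof.* Let $W$ have variance $v$ and oscillation at most $\Omega$ under $\mu$. The variational formula for entropy and Bernstein's moment generating function bound [15] give, for $0<u<3/\Omega$,
$$\mathbb E_\mu W-\mathbb E_\nu W\le\frac Du+\frac{uv}{2(1-u\Omega/3)}.$$
The infimum of the right side is $\sqrt{2vD}+\Omega D/3$.

Take $W=\psi^2$, so that we may use $\Omega=4abB$. Write $\psi=m+\xi$ with $m=\mathbb E_\mu\psi$. Comparison with an independent copy gives $\|\xi\|_{L_2}\le a$ and $\|\xi\|_{L_4}\le2aK^{1/4}$. Since $W=m^2+2m\xi+\xi^2$, we get $\sqrt v\le2ma+4\sqrt Ka^2$. Finally, $m\le\|\psi\|_{L_2(\mu)}$. ∎

*Proof of Proposition 5.* Put $M=\lceil n/\theta^2\rceil$, $r=\theta^5R^2$ and $\ell=\Lambda/n$. The hypotheses give
$$1\le r\le n,\qquad\Lambda\ge1,\qquad 2e^2pM/r^2\le e^\Lambda,\qquad r\Lambda\ge\sqrt n/\theta\ge\sqrt{M/2}.$$

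**Step 1: reduction to a grid.** Let $\mathcal N=\{\beta\in(R/M)\mathbb Z^p:\|\beta\|_1\le R\}$. By Bernstein's inequality, $\max_j\frac1n\sum_ix_{ij}^2\le2$ outside an event of probability $pe^{-3n/(8B^2)}$. Suppose that this bound holds.

We use Maurey's method. Given $\beta$, let $\beta'\in\mathcal N$ be the average of $M$ independent vectors, each equal to $R\operatorname{sgn}(\beta_j)e_j$ with probability $|\beta_j|/R$ and to $0$ otherwise. Averaging over this rounding,
$$\mathbb E\|\langle X,\beta-\beta'\rangle\|_n^2\le2R^2/M,\qquad \mathbb E\|\langle X,\beta-\beta'\rangle\|_{L_2}^2\le R^2/M.$$
For some $\beta'$, the two norms therefore sum to at most $3R/\sqrt M\le3\theta R\sqrt\ell$. Since $\phi$ is Lipschitz, it suffices to prove (5) on $\mathcal N$ with failure probability $e^{-\sqrt n}$.

**Step 2: reduction to one class.** Call two grid points equivalent if they differ by a permutation of the coordinates outside $S$. The norm $\|f_\beta\|_{L_2}$ is constant on each class.

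There are at most $2^{|S|}\binom{M+|S|}{|S|}\le(4eM/r)^r\le e^{r\Lambda}$ choices of $\beta_S$. The multiset of remaining entries is described by two partitions of integers at most $M$. An integer $j$ has at most $e^{\pi\sqrt{2j/3}}$ partitions, so there are at most $e^{C\sqrt M}$ such multisets. Hence there are at most $e^{C_1r\Lambda}$ classes.

Fix a class, with population norm $F$. Let $\mathcal E$ be any event with $\mathbb P(\mathcal E)\ge e^{-(C_1+1)r\Lambda}$, and let $\hat\beta$ be any data-dependent member of the class. We will show that
$$F\le\mathbb E\big[\|f_{\hat\beta}\|_n^2\mid\mathcal E\big]^{1/2}+(1+C\theta)R\sqrt{2\ell}.\tag{6}$$
Inequality (6) cannot hold if $\mathcal E$ is the event that (5) fails on the class and $\hat\beta$ is a witness to the failure. That event therefore has probability below $e^{-(C_1+1)r\Lambda}$. A union bound then gives total failure probability at most $e^{-r\Lambda}\le e^{-\sqrt n}$.

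**Step 3: entropy of the leading columns.** List the nonzero entries of the class outside $S$ as $a_1,\dots,a_N$, in order of nonincreasing modulus. Let $J_t$ be the smallest index outside $S\cup\{J_1,\dots,J_{t-1}\}$ with $\hat\beta_{J_t}=a_t$.

The tuple $(J_1,\dots,J_t)$ is determined by $\sum_{l\le t}a_le_{J_l}$, which is a grid point with exactly $t$ nonzero entries. The number of possible tuples is thus at most
$$2^t\binom pt\binom Mt\le e^{t\Lambda}(r/t)^{2t}\le e^{t\Lambda+r}.$$

Put $U_i=(Y_i,X_{i,S})$ and $P_t=\operatorname{law}(U_1)\otimes\mu^{\otimes t}$. For a fixed tuple of distinct indices outside $S$, the array $(U_i,x_{ij_1},\dots,x_{ij_t})_{i\le n}$ has law $P_t^{\otimes n}$. Summing over tuples shows that the law of $(U_i,x_{iJ_1},\dots,x_{iJ_t})_{i\le n}$, conditional on $\mathcal E$, has density at most $e^{t\Lambda+r}/\mathbb P(\mathcal E)$ with respect to $P_t^{\otimes n}$.

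Let $Q$ be the law of a uniformly chosen row $(U,Z_1,\dots,Z_N)$ of this conditioned array. Let $Q_t$ be the law of $(U,Z_1,\dots,Z_t)$. Relative entropy with respect to a product measure is superadditive, and relative entropy is convex. Hence
$$\mathrm{KL}(Q_t\|P_t)\le\ell(t+C_2r)\qquad(0\le t\le N).\tag{7}$$
By the chain rule, the left side equals $D_0+\dots+D_t$, where $D_0=\mathrm{KL}(Q_0\|P_0)$ and
$$D_t=\mathbb E_Q\,\mathrm{KL}\big(\operatorname{law}(Z_t\mid U,Z_1,\dots,Z_{t-1})\,\|\,\mu\big).$$

Set $\tau=1/(\theta^4R)$, and let $m$ be the number of $t$ with $|a_t|>\tau$. Then $m\le\theta^4R^2$, so
$$\mathrm{KL}(Q_m\|P_m)\le C\theta^4R^2\ell.\tag{8}$$
Summation by parts in (7), with the nonincreasing weights $\tau,\min(\tau,|a_1|),\dots,\min(\tau,|a_N|)$, gives
$$\Sigma:=\sum_{t>m}|a_t|D_t\le\ell(R+C_2r\tau)=(1+C_2\theta)R\ell.\tag{9}$$

**Step 4: replacement.** Let $x_l'$ be independent with law $\mu$, and define
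$$\psi_t(U,z)=\Big[\mathbb E_{x'}\,\phi\Big(Y,\langle X_S,\beta_S\rangle+z+\sum_{l>t}a_lx_l'\Big)^2\Big]^{1/2},\qquad h_t=\Big\|\psi_t\Big(U,\sum_{l\le t}a_lZ_l\Big)\Big\|_{L_2(Q)}.$$
Each $\psi_t$ takes values in $[0,1/\theta]$, and it is 1-Lipschitz in $z$ by Minkowski's inequality. Also
$$\psi_{t-1}(U,z)^2=\mathbb E_\mu\psi_t(U,z+a_tx)^2,\qquad h_N^2=\mathbb E[\|f_{\hat\beta}\|_n^2\mid\mathcal E].$$

Apply Lemma 6 conditionally on $(U,Z_1,\dots,Z_{t-1})$, and average using the Cauchy–Schwarz inequality. This gives $h_{t-1}^2\le h_t^2+2h_{t-1}u_t+v_t$, where
$$u_t=|a_t|\sqrt{2D_t},\qquad v_t=4\sqrt K|a_t|u_t+2(B/\theta)|a_t|D_t.$$
Hence $h_{t-1}\le u_t+(h_t^2+u_t^2+v_t)^{1/2}$. For nonnegative numbers, $\sqrt{(h+u)^2+v}\le u+\sqrt{h^2+v}$. Backward induction therefore yields
$$h_m\le\sum_{t>m}u_t+\Big(h_N^2+\sum_{t>m}(u_t^2+v_t)\Big)^{1/2}.$$

By the Cauchy–Schwarz inequality and (9),
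$$\sum_{t>m}u_t\le\sqrt{2R\Sigma}\le(1+C\theta)R\sqrt{2\ell}.$$
By (4), both $\tau$ and $B/\theta$ are at most $\theta^2R$, and $\tau\le\theta^2R\sqrt\ell$. So
$$\sum_{t>m}(u_t^2+v_t)\le2(\tau+B/\theta)\Sigma+4\sqrt K\tau\sum_{t>m}u_t\le C\theta^2R^2\ell.$$

Finally, $F$ is the $L_2(P_m)$ norm of the function whose $L_2(Q_m)$ norm is $h_m$. The triangle inequality, the bound $\int(\sqrt{dP}-\sqrt{dQ})^2\le\mathrm{KL}(Q\|P)$ and (8) give
$$F\le h_m+\theta^{-1}\sqrt{\mathrm{KL}(Q_m\|P_m)}\le h_m+C\theta R\sqrt\ell.$$
The last four displays prove (6). ∎

## 4. The cost of fitting a residual

We return to the setting of Section 1.

**Lemma 7.** Let $\Gamma=\sqrt{2L-4\log L}$. With probability at least $1-e^{-n}$, the quantity $N(z)=\min\{\|v\|_1:\mathbb Xv=z\}$ satisfies, for all $z\in\mathbb R^n$,

(a) $N(z)\le C\big(\|z\|_2/\sqrt L+\|z\|_\infty\big)$;

(b) $N(z)\le\max\big(\|z\|_2/\Gamma,\ L^4\|z\|_\infty\big)$.

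Part (a) is the known quotient property; see [16] and its references. Part (b) has the leading constant needed to match (5). The use of epsilon-nets for random polytopes follows [17].

*Proof.* We use the epsilon-net theorem [18]. For a class of VC dimension $v$ and $p\ge\max(v,8/q)$, the probability that $p$ i.i.d. points miss some member of measure greater than $q$ is at most $2(2ep/v)^v2^{-qp/2}$.

Apply this to the columns of $\mathbb X$ and the closed halfspaces of $\mathbb R^n$, with $v=n+1$ and $q=20Le^{-L}$. The failure probability is at most $2e^{4nL}2^{-10nL}\le e^{-n}$. Let $\xi$ be distributed as a column. On the good event, the separation theorem shows that $z$ lies in the convex hull of the columns, so that $N(z)\le1$, provided
$$\mathbb P(\langle u,\xi-z\rangle\ge0)>20Le^{-L}\quad\text{for every unit vector }u.\tag{10}$$
By homogeneity, it suffices to verify (10) in the following two cases.

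(a) Suppose that $\|z\|_2^2\le L/(2K)$ and $\|z\|_\infty\le1/(2\sqrt K)$. Hölder's inequality gives $\mathbb E|x|\ge K^{-1/2}$. Let $\nu$ have density
$$\prod_i\Big(1+\frac{z_i}{\mathbb E|x|}(1_{\xi_i>0}-1_{\xi_i<0})\Big)$$
with respect to the law of $\xi$. Under $\nu$ the coordinates are independent, with means $z_i$, variances at least $3/4$ and fourth moments at most $K$.

So $W=\langle u,\xi-z\rangle$ is centered under $\nu$, with $3/4\le\mathbb E_\nu W^2\le1$ and $\mathbb E_\nu W^4\le C$. Therefore $\mathbb E_\nu W_+=\frac12\mathbb E_\nu|W|\ge c$, and $\nu(W\ge0)\ge c$. The density has second moment at most $e^{K\|z\|_2^2}$. The Cauchy–Schwarz inequality now gives $\mathbb P(W\ge0)\ge ce^{-L/2}$, which implies (10).

(b) Suppose that $\|z\|_2\le\Gamma$ and $\|z\|_\infty\le L^{-4}$. Let $I=\{i:|u_i|>L^{-3}\}$. Then $|I|\le L^6$, so $\|z_I\|_2\le1/L$. If $\|u_{I^c}\|_2\le1/L$, then $\langle u,z\rangle\le(1+\Gamma)/L\le1/2$, and (1) gives (10).

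Otherwise, $w=u_{I^c}/\|u_{I^c}\|_2$ satisfies $\|w\|_\infty\le L^{-2}$. By (1), $\mathbb P(\langle u_I,\xi-z\rangle\ge0)\ge c$. By independence, it remains to show that $\mathbb P(\langle w,\xi\rangle\ge\Gamma)\ge cL^{3/2}e^{-L}$.

We use the self-normalized Cramér theorem of Jing, Shao and Wang [19]. Let $\zeta_i$ be independent and centered, with $\sum\mathbb E\zeta_i^2=1$. Put $\varrho=\sum\mathbb E|\zeta_i|^3$ and $V^2=\sum\zeta_i^2$. Then, with $\Phi$ the standard normal distribution function,
$$\left|\frac{\mathbb P(\sum\zeta_i\ge tV)}{1-\Phi(t)}-1\right|\le C(1+t)^3\varrho\qquad(0\le t\le\varrho^{-1/3}).$$
Take $\zeta_i=w_i\xi_i$ and $t=\Gamma/\sqrt{1-1/L}$. Then $\varrho\le CL^{-2}$ and $t^2\le\Gamma^2+4$, so
$$\mathbb P(\langle w,\xi\rangle\ge tV)\ge\tfrac12(1-\Phi(t))\ge cL^{3/2}e^{-L}.$$
The lower-tail Chernoff bound for nonnegative summands gives
$$\mathbb P(V^2<1-1/L)\le\exp\Big(-\frac{L^{-2}}{2K\sum w_i^4}\Big)\le e^{-L^2/(2K)}.$$
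Subtracting the second estimate from the first proves the claim. ∎

For any vector $\beta_0$, put $z_i=y_i(1-y_i\langle X_i,\beta_0\rangle)_+$. If $\mathbb Xv=z$, then $y_i\langle X_i,\beta_0+v\rangle\ge1$ for all $i$. As in [1], it follows on the event of Lemma 7 that $\gamma>0$ and
$$1/\gamma\le\|\beta_0\|_1+N(z).\tag{11}$$

## 5. Proof of Theorem 1

Let $\bar X$ be $X$ with each coordinate clipped to $[-B,B]$, and write $g=\langle X,\beta^*\rangle$.

**Sparse surrogate labels.** For each integer $R^2\in[B^2,n]$, let $S$ index the $R^2$ entries of $\beta^*$ of largest modulus. Split $g=g'+g''$ into the contributions of $S$ and $S^c$, and put $Y^R=\operatorname{sgn}g'$. We have $\mathbb Eg''^2\le\|\beta^*_{S^c}\|_\infty\|\beta^*\|_1\le v^2$, where $v=\sqrt s/R$.

Independence and Chebyshev's inequality give $\frac34\mathbb P(|g'|\le u)\le\mathbb P(|g|\le u+2v)$ for every $u\ge0$. By (2) and Jensen's inequality,
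$$\mathbb P(|g'|\le|g''|)\le\tfrac43\big(A(3v)^\alpha+a_0\big).$$
So the event $\mathcal B_R=\{Y^R\ne\operatorname{sgn}g\}\cup\{\bar X\ne X\}$ satisfies
$$\mathbb P(\mathcal B_R)\le C\big((\sqrt s/R)^\alpha+a_0\big)+\omega.\tag{12}$$

**The good event.** We intersect the following events, none of which depends on $O$.

1. The event of Lemma 7.
2. The bound $\frac1n\#\{i:|g_i|\le t\}\le At^\alpha+a_0+n^{-1/3}$ for all $t>0$, from the Dvoretzky–Kiefer–Wolfowitz inequality.
3. For every $R$, the bound $\mathbb P(\mathcal B_R)+n^{-1/3}$ on the empirical frequency of $\mathcal B_R$, from Hoeffding's inequality.
4. For every $R$, inequality (5) for $(\bar X,Y^R)$, with $\theta=1$ and $\phi(y,u)=\min(1,(1-yu)_+)$.

In the last item, (4) holds because $\Lambda\ge L$ and $\sqrt{n/L}\le B^2\le R^2$. Since $n/B^2=n^{1/3}L^{2/3}$ and $\log p=L+\log n$, the total failure probability is at most $1/n$ when $C_0$ is large.

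**The margin.** Fix $O$ and put $t=\Delta^{1/(2+\alpha)}$. Note that $\delta\ge t^\alpha\ge(L/n)^{1/3}$. Apply (11) with $\beta_0=\beta^*/t$. The residual satisfies
$$\|z\|_2^2\le\#\{i:|g_i|\le t\}+2|O|+\frac2{t^2}\sum_{i\in O}g_i^2,\qquad \|z\|_\infty\le1+\frac1t\max_{i\in O}|g_i|.$$
Lemma 7(a) gives
$$\frac{L}{n\gamma^2}\le C\Big(\frac\Delta{t^2}+t^\alpha+a_0+n^{-1/3}+\frac{|O|+L}n\Big)\le C\delta.$$

**The error.** We may assume that $\delta\le1$. Choose $R^2=\lceil C_3n\delta/L\rceil$, with $C_3\ge1$ large enough that $R\ge2/\gamma$. Then $B^2\le R^2\le n$ and $s/R^2\le\Delta/\delta\le t^2$. By (12), $\mathbb P(\mathcal B_R)\le C\delta+\omega$.

Every $\frac12$-maximizer has $\|\beta\|_1\le R$. Its loss $f_\beta=\phi(Y^R,\langle\bar X,\beta\rangle)$ vanishes at all sample points outside $O$ and $\mathcal B_R$. Hence $\|f_\beta\|_n^2\le C\delta+\omega$. A misclassified test point outside $\mathcal B_R$ has $f_\beta=1$. By (5),
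$$d(\beta,\beta^*)\le\mathbb P(\mathcal B_R)+\|f_\beta\|_{L_2}^2\le C\big(\delta+\omega+\delta\Lambda/L\big).$$
The bound $\Lambda\le L+\log30+2\log(L/\delta)$ completes the proof. ∎

## 6. Proof of Theorem 2

**(a)** Put $t=c_1(sL/n)^{1/(2+\alpha)}$ and $m=\lfloor s/(4t^2)\rfloor$, where $c_1\le1$ is a small constant. Then $s/(8t^2)\le m\le n/(c_1^2L)\le n$.

Let $j=\lfloor m/100\rfloor+1$. A random $m$-subset of $\{2,\dots,p\}$ meets a fixed one in at least $j$ points with probability at most $\binom mj(m/(p-1))^j\le e^{-mL/200}$. Greedy selection therefore gives a family $\mathcal F$ of $m$-subsets with pairwise intersections of size at most $m/100$, and with $\log|\mathcal F|\ge mL/200$.

For $F\in\mathcal F$, let $\beta_F$ be the unit vector proportional to $e_1+t1_F/\sqrt m$. Then $\|\beta_F\|_1\le1+\sqrt s/2\le\sqrt s$. The corresponding label is $\operatorname{sgn}(x_1+tW_F)$, where $W_F=m^{-1/2}\sum_{l\in F}x_l$. Conditioning on $W_F$ shows that $\beta_F$ satisfies (2) with constant $2A$ and $a_0=At^\alpha$, so Theorem 1 applies to these signals with the matching rate.

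*Separation.* For $F\ne F'$, split the sums over $F\setminus F'$, $F'\setminus F$ and $F\cap F'$. By (1) and Chebyshev's inequality, with probability at least $c$ the three normalized sums are respectively at least $0.49$, at most $-0.49$, and at most $0.2$ in modulus. Then $W_F>1/4$ and $W_{F'}<-1/4$. If also $|x_1|\le t/4$, the labels differ. So $d(\beta_F,\beta_{F'})\ge ct^\alpha$.

*Information.* Let $F$ be uniform on $\mathcal F$. Given $x_{i1}$, the label $y_i$ differs from $\operatorname{sgn}x_{i1}$ with probability at most $\min(1,t^2/x_{i1}^2)$. The binary entropy of $q$ is at most $Cq^{3/4}$, and
$$\mathbb E\min(1,t/|x|)^{3/2}\le At^\alpha\int_0^1u^{-2\alpha/3}\,du\le3At^\alpha.$$
Hence the mutual information satisfies
$$I(F;\mathbb X,y)\le\sum_iH(y_i\mid x_{i1})\le Cnt^\alpha\le Cc_1^2mL.$$
For small $c_1$, Fano's inequality shows that every decoder of $F$ errs with probability at least $1/2$. The separation and the triangle inequality for $d$ give the claim.

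**(b)** Let $O$ consist of the first $k$ indices with $|x_{i1}|\ge1/2$. By (1) and Hoeffding's inequality, they exist with probability at least $1-e^{-cn}$. Both $O$ and $y$ depend only on the first column. Since $\log p\le2L$, Hoeffding's inequality gives, with probability at least $1-1/n$,
$$\max_{j\ge2}\Big|\sum_{i\in O}y_ix_{ij}\Big|\le C\sqrt{kL}.$$
Put $t=(k/n)^{1/(2+\alpha)}$. Theorem 1 gives $\gamma^{-2}\le Cnt^\alpha/L$.

Let $\beta=\nu e_1+w$, with $w_1=0$, have positive margin and satisfy $\|\beta\|_1\le2/\gamma$. Summing its constraints over $O$ gives
$$\nu\le C\sqrt{L/k}\,\|w\|_1\le C_4/t.$$
This vector misclassifies $X$ whenever $0<x_1\le t\|w\|_2/(4C_4)$ and $\langle X,w\rangle\le-\|w\|_2/2$. Therefore $d(\beta,e_1)\ge c\min(1,t\|w\|_2)^\alpha$.

Let $\hat\beta$ be an exact maximizer, so that $\|\hat\beta\|_1=1/\gamma\ge1/B_0$. Both vectors $\hat\beta\pm e_2/(4B_0)$ have unnormalized margin at least $3/4$ and $\ell_1$ norm at most $5/(4\gamma)$. Up to scaling, both are $\frac12$-maximizers. At least one has $\|w\|_2\ge1/(4B_0)$, and its error is at least $ct^\alpha$. ∎

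## 7. Proofs of Theorem 3 and Corollary 4

### Proof of Theorem 3

**The population problem.** By (1), (3) and the Cauchy–Schwarz inequality,
$$\mathbb E[\langle X,h\rangle^21_G]\ge\|h\|_2^2/2.\tag{13}$$
On $G$, the function $u\mapsto\mathbb E[(1-Yu)_+^2\mid X]-\sigma u^2$ is convex. Hence
$$\mathcal H(\beta+h)\ge\mathcal H(\beta)+\langle\nabla\mathcal H(\beta),h\rangle+\tfrac\sigma2\|h\|_2^2.\tag{14}$$
So $\beta^\circ$ exists and is unique. It is supported on $S$ by Jensen's inequality, and $\|\beta^\circ\|_2^2\le2/\sigma$ because $\mathcal H(0)=1$. Since $(1-u)_+^2+(1+u)_+^2\ge2$, the minimum $\mathcal H^\circ=\mathcal H(\beta^\circ)$ lies in $[\sigma,1]$.

**The norm of a maximizer.** We may assume that $\varepsilon\ge n^{-1/3}$, since this increases $\kappa$ by at most $1/L$. Let $W_i=(1+|\langle X_i,\beta^\circ\rangle|)^2$, so that $\mathbb EW_i^2\le C$. By the Markov and Chebyshev inequalities, with probability at least $1-C/\sqrt n$ we have $\max_iW_i\le n^{3/4}$ and
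$$\frac1n\sum_i(1-Y_i\langle X_i,\beta^\circ\rangle)_+^2\le\mathcal H^\circ+n^{-1/4},\qquad \frac1n\sum_i(W_i-\varepsilon^{-1/2})_+\le C\sqrt\varepsilon.$$
The last bound shows that the sum of any $\varepsilon n$ of the $W_i$ is at most $Cn\sqrt\varepsilon$.

Apply (11) with $\beta_0=\beta^\circ$. For every admissible $y$, the residual satisfies
$$\|z\|_2^2\le n(\mathcal H^\circ+C\sqrt\varepsilon),\qquad L^4\|z\|_\infty\le L^4n^{3/8}\le\sqrt{n\mathcal H^\circ/(2L)},$$
where we used $L\le n^{1/40}$. Also $\|\beta^\circ\|_1\le C\sqrt{|S|}\le CL^{-3}\sqrt{n/L}$. By Lemma 7(b), every $\eta$-maximizer satisfies
$$\|\beta\|_1\le R:=\sqrt{\frac{n\mathcal H^\circ}{2L}}\Big(1+C\Big(\frac{\log L}L+\eta+\sqrt\varepsilon\Big)\Big).$$

**The risk of a maximizer.** Apply Proposition 5 to the clipped pair $(\bar X,Y)$, with this $R$ and
$$\theta=1/L,\qquad b=\min\big(L,(\varepsilon+\omega)^{-1/6}\big),\qquad \phi(y,u)=\min(b,(1-yu)_+).$$
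Since $R^2$ is of order $n/L$, the conditions (4) hold, and $\Lambda\le L+C\log L$.

By Hoeffding's inequality, outside an event of probability $e^{-2n^{1/3}}$ at most $(\omega+\varepsilon)n$ rows are changed by clipping. The loss vanishes on rows that are neither clipped nor relabelled, so $\|f_\beta\|_n\le b\sqrt{2\varepsilon+\omega}$. Removing the clipping changes the population norm by at most $b\sqrt\omega$. Both terms are at most $C\kappa$. In (5), the factor $\sqrt{2\Lambda/n}$ cancels the factor $\sqrt{n/(2L)}$ in $R$, up to $1+C\log L/L$. We obtain
$$\mathbb E\phi(Y,\langle X,\beta\rangle)^2\le\mathcal H^\circ+C\kappa\le C.\tag{15}$$

**Removing the cap.** By (13) and the Paley–Zygmund inequality, the event $G\cap\{|\langle X,\beta\rangle|\ge\|\beta\|_2/2\}$ has probability at least $c$. So the left side of (15) is at least $c\sigma\min(b,\|\beta\|_2/2)^2$. The assumptions $L\ge C_0$ and $\varepsilon+\omega\le c$ make $b$ larger than any prescribed constant. Hence $\|\beta\|_2\le C$, and
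$$\mathcal H(\beta)-\mathbb E\phi(Y,\langle X,\beta\rangle)^2\le b^{-2}\,\mathbb E(1+|\langle X,\beta\rangle|)^4\le C\kappa.$$
Together with (15), this gives $\mathcal H(\beta)-\mathcal H^\circ\le C\kappa$. Now apply (14) at $\beta^\circ$. ∎

### Proof of Corollary 4

Write $g=\langle X,\beta^*\rangle$. By Chebyshev's inequality, (3) holds with $\sigma=\rho(-\sqrt{12K})$.

Let $\nu$ minimize $u\mapsto\mathcal H(u\beta^*)$. The derivative of this function is 2-Lipschitz. At zero it equals $-2\mathbb E[|g|(2\rho(|g|)-1)]$, which is at most $-c$ by (1). Together with (14), this gives $c\le\nu\le C$.

**(i)** The law of $(X,Y)$ is invariant under the orthogonal maps fixing $\beta^*$ in the first case, and under the signed permutations fixing $\beta^*$ in the second. By uniqueness, these maps also fix $\beta^\circ$. Their only common fixed vectors are the multiples of $\beta^*$. So $\beta^\circ=\nu\beta^*$, and Theorem 3 gives the claim.

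**(ii)** The gradient at $\nu\beta^*$ is orthogonal to $\beta^*$. It equals $-2\mathbb E[F_\nu(g)X]$, where
$$F_\nu(u)=\rho(u)(1-\nu u)_+-(1-\rho(u))(1+\nu u)_+.$$
For smooth compactly supported $f$, Taylor expansion around $g-\beta_j^*x_j$ gives
$$|\mathbb E[f(g)x_j]-\beta_j^*\mathbb Ef'(g)|\le C\|f''\|_\infty(\beta_j^*)^2.$$
Testing the gradient against unit vectors orthogonal to $\beta^*$, we get
$$\tfrac12\|\nabla\mathcal H(\nu\beta^*)\|_2\le\|F_\nu(g)-f(g)\|_{L_2}+C\|f''\|_\infty\|\beta^*\|_\infty.$$

Consider any subsequence along which $\nu$ converges, say to $\nu_0$. The variable $g$ converges in law to $N(0,1)$ and has bounded fourth moments. The function $F_{\nu_0}$ has linear growth and is almost everywhere continuous, and $|F_\nu(u)-F_{\nu_0}(u)|\le|\nu-\nu_0||u|$. So the right side tends to $\|F_{\nu_0}-f\|_{L_2(N(0,1))}$, which can be made arbitrarily small.

Thus the gradient tends to zero, and (14) gives $\|\beta^\circ-\nu\beta^*\|_2\to0$. By Theorem 3, $h=\beta/\nu-\beta^*$ tends to zero in probability. For every $t>0$,
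$$d(\beta,\beta^*)\le\mathbb P(|g|\le t)+\|h\|_2^2/t^2,$$
and the first claim follows.

Now assume only that $\|\beta^*\|_1^2=o(n/L^7)$. Let $\beta'$ be the normalized restriction of $\beta^*$ to its $\lfloor n/L^7\rfloor$ entries of largest modulus. Then $\|\beta'-\beta^*\|_2\to0$. Generate the labels of both models from the same uniform variables. They differ with probability $\mathbb E|\rho(g)-\rho(\langle X,\beta'\rangle)|$. This tends to zero, because the two projections converge jointly to the same normal variable and $\rho$ is almost everywhere continuous. The differing labels are therefore absorbed by some $\varepsilon\to0$, and the preceding argument applies to $\beta'$.

**(iii)** Here $\operatorname{sgn}g=x_1$ unless $x_2=\dots=x_5=-x_1$, an event of probability $1/16$. Hence
$$v:=\mathbb E[YX]=\tfrac1{16}(7,1,1,1,1,0,\dots,0).$$
Since $|\langle X,v\rangle|<1$, we have $\nabla\mathcal H(v)=-2(\mathbb E[YX]-v)=0$. So $\beta^\circ=v$. Moreover, $x_1\langle X,v\rangle\ge3/16$ always. By Theorem 3 and Chebyshev's inequality, $d(\beta,e_1)\to0$ in probability. Finally, $d(e_1,\beta^*)=1/16$. ∎

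### A consequence for basis pursuit

Let $Y=\langle X,\beta^*\rangle+\xi$, where $\beta^*$ is supported on $S$ and $\|\beta^*\|_2\le1$. Let $\xi$ be independent of $X$ and centered, with $\mathbb E\xi^2=1$ and $\mathbb E\xi^4\le K$. Under the conditions of Theorem 3 on $L$, $|S|$ and $\omega$, every minimum $\ell_1$-norm interpolator satisfies, with probability at least $1-C/\sqrt n$,
$$\|\hat\beta-\beta^*\|_2^2\le C\big(\log L/L+\omega^{1/3}\big).$$

To prove this, repeat the proof of Theorem 3 with $\beta^\circ=\beta^*$, $z_i=\xi_i$, $W_i=\xi_i^2$ and $\phi(y,u)=\min(b,|y-u|)$. The risk is now $\mathcal H(\beta)=\mathbb E(Y-\langle X,\beta\rangle)^2=1+\|\beta-\beta^*\|_2^2$, and $\|\hat\beta\|_1\le\|\beta^*\|_1+N(z)$. This yields (15). To remove the cap, use $\mathbb E(Y-\langle X,\beta\rangle)^4\le3K\mathcal H(\beta)^2$. The Paley–Zygmund inequality gives $\mathbb E\phi^2\ge c\min(b^2,\mathcal H(\beta))$, so $\mathcal H(\hat\beta)\le C$. The cap then changes the risk by at most $C/b^2$, which gives the bound.
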